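\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Irr}{{\rm Irr}}
\newcommand{\cd}[1]{{\rm cd}(#1)}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\OO}{{\bf O}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}

\newtheorem*{main theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
\huge
Character degree graphs with no complete vertices yield direct products
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

\noindent{\small Abstract. Let $\Delta (G)$ be the character degree graph of a finite group $G$. We prove that if no vertex of $\Delta (G)$ is adjacent to all of the others, then $G$ is a direct product with one factor for each connected component of the complement of $\Delta (G)$. We deduce that every finite group whose graph is a block square is a direct product of two groups with disconnected graphs.}

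\section{Introduction}

We consider only finite groups. Write $\cd G$ for the set of degrees of the irreducible characters of $G$, and $\rho (G)$ for the set of primes dividing these degrees. The character degree graph $\Delta (G)$ has vertex set $\rho (G)$, and distinct primes $p$ and $q$ are adjacent when some member of $\cd G$ is a multiple of $pq$. A vertex is \emph{complete} if it is adjacent to every other vertex.

If $\rho (A)$ and $\rho (B)$ are disjoint, then $\Delta (A \times B)$ is obtained by joining every vertex of $\Delta (A)$ to every vertex of $\Delta (B)$. It is natural to ask when a graph of this shape forces a direct product. Lewis and Meng \cite{LM1} proved that it does when $G$ is solvable and $\Delta (G)$ is a square, and Lewis and White \cite{LW2} showed that the square is not the graph of a nonsolvable group. Morresi Zuccari obtained direct decompositions for solvable groups whose graphs have no complete vertices, provided that the Fitting subgroup is abelian \cite{MZ1}, or that the graph is regular and no Sylow subgroup is normal and nonabelian \cite{MZ2}. We show that the absence of complete vertices suffices, with no assumption on the group.

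\begin{main theorem}
Let $G$ be a nonabelian finite group such that $\Delta (G)$ has no complete vertex. Let $\pi_1, \dots, \pi_n$ be the vertex sets of the connected components of the complement of $\Delta (G)$. Then $G = G_1 \times \dots \times G_n$ where $\rho (G_i) = \pi_i$ for every $i$.
\end{main theorem}

The square is the case $n = 2$ and $|\pi_1| = |\pi_2| = 2$. No finer partition of $\rho (G)$ can come from a direct product, and we will see that one complete vertex is enough to allow $G$ to be directly indecomposable. In the earlier results the factors have disconnected graphs. This is not true in general, as is shown by $J_1$ and by the solvable group of \cite{diam}.

A graph is a \emph{block square} if its vertices are partitioned into nonempty sets $\rho_1, \rho_2, \rho_3, \rho_4$ so that no edge joins $\rho_1$ to $\rho_4$ or $\rho_2$ to $\rho_3$, while each of $\rho_1, \rho_4$ is joined to each of $\rho_2, \rho_3$ by at least one edge. Lewis and Meng \cite{LM2} introduced these graphs and obtained a direct decomposition for solvable groups having two normal nonabelian Sylow subgroups. We remove both hypotheses.

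\begin{corollary} \label{block}
Let $G$ be a finite group where $\Delta (G)$ is a block square. Then $G = A \times B$ where $\rho (A) = \rho_1 \cup \rho_4$ and $\rho (B) = \rho_2 \cup \rho_3$. In particular, $\Delta (A)$ and $\Delta (B)$ are disconnected.
\end{corollary}

In Section \ref{prelim}, we reduce the Main Theorem to showing that certain normal subgroups intersect trivially. In Section \ref{pairs}, we study one pair of nonadjacent primes in a solvable group. Our use of stabilizers of characters in these sections builds on the methods of \cite{ACDKP, CDPS, LM1, MZ1}. We treat solvable groups in Section \ref{solv} and nonsolvable groups in Section \ref{nonsolv}. Only the nonsolvable case relies on the classification of finite simple groups. Section \ref{last} contains the proof of Corollary \ref{block} and two examples.

\section{Character degree graphs} \label{prelim}

We begin with notation. A \emph{nonedge} is a pair of distinct nonadjacent vertices, and each of these is a \emph{nonneighbor} of the other. The word \emph{component} will always mean the vertex set of a connected component of the complement of $\Delta (G)$. We write $\pi (m)$ for the set of prime divisors of $m$, and we define $\pi (G)$ and $\pi (G:N)$ similarly. If $U$ is elementary abelian, then $\Gamma (U)$ is the semilinear group of the field of order $|U|$, and $\Gamma_0 (U)$ is its subgroup of multiplications.

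For a prime $p$ and a set of primes $\pi$, put
$$A_p = \OO^{p'} (G), \qquad R_p = (A_p)', \qquad A_\pi = \prod_{p \in \pi} A_p, \qquad R_\pi = \prod_{p \in \pi} R_p .$$
We write $A_p (L)$ and $R_p (L)$ for the corresponding subgroups of another group $L$. These subgroups are preserved by quotient maps, $A_p/R_p$ is a $p$-group, and $R_\pi = (A_\pi)'$. By the It\^o--Michler theorem, $p \in \rho (G/N)$ if and only if $R_p \not\le N$. We often use the fact that $\Z (A) \cap A' \le \Phi (G)$ when $A \lhd G$.

\begin{lemma} \label{split}
Suppose $\rho (G)$ is the disjoint union of $\sigma$ and $\tau$, and $R_\sigma \cap R_\tau = 1$. Then $G = G_1 \times G_2$ where $\rho (G_1) = \sigma$ and $\rho (G_2) = \tau$.
\end{lemma}

\begin{proof}
We have $G' = R_\sigma \times R_\tau$. The group $G/R_\tau$ has a normal abelian Hall $\sigma'$-subgroup. By Fitting's lemma, $G/R_\tau$ is the direct product of an abelian $\sigma'$-group and a group $G_1$ such that $G_1/G_1'$ is a $\sigma$-group. In the same way, $G/R_\sigma$ is the direct product of an abelian $\sigma$-group and a group $G_2$ such that $G_2/G_2'$ is a $\sigma'$-group. The resulting map $G \to G_1 \times G_2$ induces isomorphisms on the derived subgroups and on the abelianizations, so it is an isomorphism. Finally, $\rho (G_1) \subseteq \sigma$ and $\rho (G_2) \cap \sigma = \emptyset$.
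\end{proof}

Let $N \lhd G$. We say that $\theta \in \Irr (N)$ \emph{forces} $p$ if $p$ divides the degree of every character in $\Irr (G \mid \theta)$. This happens when $p$ divides $\theta (1) |G:I_G (\theta)|$. The next lemma records a standard argument.

\begin{lemma} \label{force}
Let $p \ne q$ be primes such that $pq$ divides no degree in $\cd G$. Suppose $G = B \rtimes L$, and let $U \lhd G$ with $U \le \Z (B)$. Assume that $B = U$ or that $B$ is a Sylow subgroup of $G$ for a prime other than $q$.
\begin{enumerate}
\item If $\lambda \in \Irr (U)$ forces $p$, then $I_L (\lambda)$ contains a Sylow $q$-subgroup of $L$ as a normal abelian subgroup.
\item If $U = U_1 \times U_2$ with $U_i \lhd G$, and some $\lambda \in \Irr (U_1)$ forces $p$, then $A_q (L)$ centralizes $U_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a character $\theta \in \Irr (B \mid \lambda)$ with $I_L (\theta) = I_L (\lambda)$ that extends to $I_G (\theta)$. This is clear if $B = U$, and otherwise it follows from Theorem 13.28 and Corollary 8.16 of \cite{Is}. By the theorems of Clifford and Gallagher, $q$ divides neither $|L:I_L (\lambda)|$ nor any degree in $\cd {I_L (\lambda)}$. This gives (1). For (2), apply (1) to $\lambda \times \mu$ for each $\mu \in \Irr (U_2)$. The unique Sylow $q$-subgroup of $I_L (\lambda)$ must fix every $\mu$, so it centralizes $U_2$.
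\end{proof}

This leads to the following hypothesis.

\medskip
{\bf Hypothesis 1.} The group $L$ acts on the abelian group $U \ne 1$, and $q$ is a prime. For every nonprincipal $\lambda \in \Irr (U)$, the group $I_L (\lambda)$ contains a Sylow $q$-subgroup of $L$ as a normal abelian subgroup.

\begin{lemma} \label{Nq}
Assume Hypothesis 1. Let $C = \C_L (U)$, $X = R_q (L)$, and $Q \in {\rm Syl}_q (L)$. Then $C \cap A_q (L)$ is solvable, and if $Q \le C$, then $Q \lhd L$. If $L$ is solvable, then $X \cap C = 1$.

Suppose $L$ is solvable and $k = |QC:C| > 1$. Then $U$ is irreducible of order $t^n$ for a prime $t$. Either $t^n = 9$, $q = 3$, and $L/C$ is $\SL_2 (3)$ or $\GL_2 (3)$, or else $L/C \le \Gamma (U)$ and the following hold:
\begin{enumerate}
\item $QC/C$ is cyclic and $|\C_U (Q)| = t^{n/k}$.
\item $X$ acts as a $q'$-subgroup of $\Gamma_0 (U)$ of order $(t^n - 1)/(t^{n/k} - 1) > t^{n/2}$. Its centralizer in $\Gamma (U)$ is $\Gamma_0 (U)$, and $\C_X (Q) = 1$.
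\item If $q = 2$, or if $X$ preserves a nonzero bilinear form on $U$, then $t = q = 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ lies in every stabilizer, it normalizes every Sylow $q$-subgroup of $L$. Hence $Q \cap C = \OO_q (C)$ and $[C,Y] \le \OO_q (C)$, where $Y = A_q (L)$. This gives the first two assertions, and $X = 1$ if $k = 1$.

Now let $L$ be solvable and $k > 1$, and put $\overline L = L/C$. We apply Lemmas 3.5 and 3.6 of \cite{CDPS} to $\Irr (U)$ and pass to the dual module. One possibility is that $|U| = 9$ and $q = 3$, and then $\overline L \ge \SL_2 (3)$ since $\overline Q$ is not normal. Otherwise, $\overline L \le \Gamma (U)$, the group $L_0 = \overline L \cap \Gamma_0 (U)$ is an irreducible $q'$-group, (1) holds, and $\overline L$ has $(t^n - 1)/(t^{n/k} - 1)$ Sylow $q$-subgroups. Then $\overline Y = [L_0, \overline Q]\, \overline Q$, and the order of $\overline X = [L_0, \overline Q]$ is the number of Sylow $q$-subgroups. In particular, $\overline X$ lies in no proper subfield.

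In both cases, the Sylow subgroups of $\overline Y$ are cyclic or quaternion, so $\overline Y$ has trivial Schur multiplier. As $Y/\OO_q (C)$ is a central extension of $\overline Y$, we obtain $Y' \cap C \le \OO_q (C)$. Since $Q$ is abelian, $\OO_q (C) \le \Z (Y)$ and $Q \cap \Z (Y) \cap Y' = 1$. Thus $X \cap C = 1$, and (2) follows.

Observe that $|X|$ is a sum of $k$ powers of $t$. If $q = 2$, then $k$ is even and $|X|$ is odd, so $t = 2$. If $X$ preserves a nonzero form, then $U$ is a self-dual $X$-module, so $|X|$ divides $t^i + 1$ for some $0 \le i < n$. As $X$ is irreducible of order at least $3$, we have $i = n/2$. This yields $k = 2$, so $q = 2$. (Compare Lemma 3.2 of \cite{CDPS}.)
\end{proof}

The next observation is essentially contained in the proof of Lemma 3.1 of \cite{ACDKP}.

\begin{lemma} \label{top}
Let $\{ p, q \}$ be a nonedge, and suppose $U = R_p$ is an abelian minimal normal subgroup of $G$. Then $G = B \rtimes L$, where either $B$ is a Sylow $p$-subgroup with $B' = U \le \Z (B)$, or $B = U$ and $\OO_p (L)$ acts nontrivially on $U$. Every nonprincipal character of $U$ forces $p$, and Hypothesis 1 holds for $L$, $U$, and $q$.
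\end{lemma}

\begin{proof}
We have $A_p = UP$ where $P \in {\rm Syl}_p (G)$. If $U$ is a $p$-group, take $B = P$ and let $L$ be a complement. Otherwise, $U = [U,P]$ and $\C_U (P) = 1$, and by the Frattini argument we may take $L = \N_G (P)$. In either case, the nonprincipal characters of $U$ force $p$, and Lemma \ref{force} applies.
\end{proof}

The following lemma lets us carry information from one vertex of a component to another.

\begin{lemma} \label{socle}
Let $G$ be solvable and let $\{ p, q \}$ be a nonedge. Then $R_p$ and $R_q$ contain the same minimal normal subgroups of $G$.
\end{lemma}

\begin{proof}
Suppose that the minimal normal subgroup $M$ lies in $R_q$ and not in $R_p$. Factoring out a subgroup of $R_p$, we may assume that $U = R_p$ is minimal normal. Take $B$ and $L$ as in Lemma \ref{top}. Now $M$ centralizes $U$ and lies in $B R_q (L)$, so $M \le B$ by Lemma \ref{Nq}. Hence $B$ is a Sylow $p$-subgroup, and $U \times M \le \Z (B)$. By Lemma \ref{force}, $Y = A_q (L)$ centralizes $M$. However, $M \le A_q \cap B \le [B,Y]$, and $Y$ has no nontrivial fixed point on $[B,Y]U/U$ since $B/U$ is abelian. This is a contradiction.
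\end{proof}

\section{Two nonadjacent primes} \label{pairs}

In this section, $G$ is solvable, $F = {\bf F} (G)$, $\Phi = \Phi (G)$, and $e = \{ p, q \}$ is a nonedge. We first suppose that one of the two primes has a normal nonabelian Sylow subgroup.

\begin{lemma} \label{sylow}
Suppose $G = P \rtimes H$ where $P \in {\rm Syl}_p (G)$, and let $Q \in {\rm Syl}_q (H)$. Then $Q$ is abelian, $Q/\OO_q (H)$ is cyclic, $A_q$ centralizes $\OO_{p'} (F)$, and one of the following holds:
\begin{enumerate}
\item $Q \lhd H$, and $Q$ centralizes $P'$ and fixes every nonlinear character in $\Irr (P)$.
\item $X = R_q (H)$ is a nontrivial cyclic $q'$-group acting faithfully on $P'$, and $\C_X (Q) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U = P'/N$ be a chief factor of $G$. By Lemma \ref{top}, Hypothesis 1 holds for $H$, $U$, and $q$. The group $\OO_{p'} (F)$ is a nilpotent normal subgroup of each stabilizer $I_H (\lambda)$, so it centralizes the Sylow $q$-subgroups of $H$. If $Q$ is not normal in $H$, then Lemma \ref{Nq} gives the result, since $t = p \ne q$. If $Q \lhd H$, then $PQ \lhd G$, so $Q$ fixes the nonlinear characters of $P$. It therefore fixes every character of each lower central factor $\gamma_i (P)/\gamma_{i+1} (P)$ with $i \ge 2$, and so it centralizes $P'$.
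\end{proof}

We next consider a case where neither Sylow subgroup is normal.

\begin{lemma} \label{semi}
Suppose $p$ divides $|{\bf F} (G/F)|$ and $q$ divides $|G:F|$. Then $F/\Phi = V \times Z$, where $V$ is minimal normal in $G/\Phi$ of order $t^n$ for a prime $t \ne p$, and $Z$ is normal in $G/\Phi$. Both $A_p$ and $A_q$ centralize $Z$, and neither centralizes $V$. Also, one of the following holds:
\begin{enumerate}
\item $|V| = 9$, $e = \{ 2, 3 \}$, and $A_e$ is a $\{ 2, 3 \}$-group.
\item $T = R_p$ is a $t$-group, $T/T'$ is a complemented chief factor that is $G$-isomorphic to $V$, and $T = R_q \cap \C_G (V)$. The group $G/T$ acts on $V$ as a subgroup of $\Gamma (V)$ satisfying (1)--(3) of Lemma \ref{Nq}, and $A_p$ acts as a subgroup of $\Gamma_0 (V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gasch\"utz's theorem, $F/\Phi$ has a complement $H$ in $G/\Phi$ that acts faithfully and completely reducibly on it. Put $V = [F/\Phi, \OO_p (H)]$ and $Z = \C_{F/\Phi} (\OO_p (H))$. Then $V$ is a nontrivial $p'$-group whose nonprincipal characters force $p$. By Lemma \ref{force}, Hypothesis 1 holds for $H$, $V$, and $q$, and $A_q$ centralizes $Z$. Since $q$ divides $|H|$, we see that $A_q$ acts nontrivially on $V$, and Lemma \ref{Nq} applies.

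Write $C = \C_G (V)$. If $G/C \le \Gamma (V)$, let $I/C$ be its intersection with $\Gamma_0 (V)$, and let $\nu$ be a faithful linear character of $I/C$. Otherwise, $R_q C/C \cong Q_8$. In that case, let $I/C$ be a Sylow $2$-subgroup of $G/C$, and let $\nu$ be a linear character of $I/C$ that is nontrivial on $R_q$. In both cases, the restriction of $\nu$ to $R_q$ has stabilizer $I$, extends to $I$, and forces $q$. Hence $I$ contains a Sylow $p$-subgroup $P$ of $G$, and $PR_q/R_q$ is normal and abelian in $I/R_q$. Since $F \le I$, we obtain $[F,P] \le R_q$. Thus $[Z,P]$ lies in both the center and the derived subgroup of $A_q \Phi/\Phi$, so it is trivial. This shows that $A_p$ centralizes $Z$.

Suppose $G/C$ is $\SL_2 (3)$ or $\GL_2 (3)$. Then $e = \{ 2, 3 \}$, and $A_e \Phi/\Phi$ has a central Hall $e'$-subgroup, so it is an $e$-group. By the Frattini argument, a Hall $e$-subgroup of $A_e \Phi$ is normal in $G$. This gives (1).

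In the remaining case $I \lhd G$, so $A_p \le I$ and $R_p \le R_q$. Also, $R_p$ centralizes $V$ and $Z$, so $R_p \le F$. Hence $T = \OO^p (A_p)$ is a nilpotent $p'$-subgroup of $R_p$. It satisfies $T = [T,P]$ and covers $V$. The group $L = \N_G (P)T'/T' \cong G/T$ complements $T/T'$, and every nonprincipal character of $T/T'$ forces $p$. By Lemmas \ref{force} and \ref{Nq}, $T/T'$ is irreducible, so it is isomorphic to $V$ and $T$ is a $t$-group. The same lemmas give $R_q \cap C \le T$. As $T \le R_p \le R_q \cap C$, we have (2).
\end{proof}

We say that $e$ is of \emph{Sylow type} in the situation of Lemma \ref{sylow}, \emph{exceptional} in case (1) of Lemma \ref{semi}, and \emph{semilinear} in case (2). In the last two cases, we call $V$ the \emph{module} of $e$ and $t$ its \emph{characteristic}. We define $X_e$ to be $R_q (H)$, $1$, and $R_q/R_p$ for the three types, respectively. When we write $e = \{ p, q \}$, the primes have the roles given to them in these lemmas. Notice that $R_p$ is an $e$-group unless $e$ is semilinear, and that each prime divisor of $|R_e|$ lies in $e \cup \pi (X_e)$ or is the characteristic.

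The next lemma is the reason that complete vertices matter.

\begin{lemma} \label{dom}
Suppose $e = \{ p, q \}$ has one of the three types, and let $\ell \in \pi (X_e)$. Then $\ell \in \rho (G)$, and every nonneighbor of $\ell$ is a nonneighbor of $p$.
\end{lemma}

\begin{proof}
We may assume $\ell \ne p$. Put $Y = R_q A_p$. Then $Y/A_p$ is a cyclic $q'$-group of order divisible by $\ell$, and the Sylow $q$-subgroups of $G$ have no nontrivial fixed point on it. It suffices to show that if $\chi \in \Irr (G)$ has degree divisible by $p$, then $|Y:A_p|$ divides $\chi (1)$.

Let $\theta \in \Irr (A_p)$ lie under $\chi$. Then $p$ divides $\theta (1)$, so $\theta$ is fixed by some $Q \in {\rm Syl}_q (G)$. Also, $\theta$ extends to $J = I_Y (\theta)$. If $\varphi$ is any extension, then $\varphi^Y$ is irreducible of degree divisible by $p$. Since $YQ \lhd G$, the group $Q$ fixes $\varphi^Y$, and by the Clifford correspondence it fixes $\varphi$. Now Gallagher's theorem shows that $Q$ centralizes $J/A_p$. Thus $J = A_p$, as needed.
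\end{proof}

\section{Solvable groups} \label{solv}

We now bring in the assumption of the Main Theorem.

\medskip
{\bf Hypothesis 2.} The group $G$ is solvable and $\Delta (G)$ has no complete vertex. We keep the notation $F$ and $\Phi$.

\begin{lemma} \label{types}
Assume Hypothesis 2. Then every nonedge $e$ is of Sylow type, exceptional, or semilinear, and $\pi (X_e)$ lies in the component containing $e$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and Lemma \ref{dom}. Let $F = F_1 \le F_2 \le \cdots$ be the Fitting series. Suppose there is a nonedge $\{ a, b \}$ such that both primes divide $|G:F|$ and neither divides $|F_2:F|$. Choose it, and $k \ge 2$ as small as possible, so that $a$ divides $|F_{k+1}:F_k|$. Lemma \ref{semi} applies to $\{ a, b \}$ in $G/F_{k-1}$. Its module $V$ is a section of $F_k/F_{k-1}$, so $|V| = \ell^n$ for a prime $\ell \notin \{ a, b \}$. Hence we are in the semilinear case. By Lemma \ref{Nq}, $b$ is odd, $n \ge 3$, and a Sylow $b$-subgroup centralizes no hyperplane of $V$.

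Let $d$ be a nonneighbor of $\ell$. By the choice of $k$, the nonedge $\{ \ell, d \}$ has one of the three types. If it is exceptional or semilinear, then $A_\ell F/F$ acts faithfully on its module, so the chief factors of $G$ in $A_\ell F/F$ are cyclic or of order $4$. This is impossible as $A_\ell$ covers $V$. Thus $G$ has a normal Sylow $d$-subgroup. By Lemma \ref{sylow}, the Sylow $\ell$-subgroups of $G$ are abelian and those of $G/F_2$ are cyclic. It follows that $k = 2$, and that $M = R_a (H)$ is a minimal normal subgroup of $H = G/F$ isomorphic to $V$.

Choose $\lambda \ne 1$ in an irreducible $M$-submodule of $\Irr (F/\Phi)$ on which $M$ acts nontrivially, and let $I = I_H (\lambda)$. Then $M_1 = I \cap M$ is a hyperplane of $M$. An element of $\Gamma_0 (M)$ that stabilizes $M_1$ generates a field whose degree divides $n$ and $n - 1$, so it is central in $\Gamma (M)$. Hence the image $\overline I$ of $I$ in $\Gamma (M)$ is abelian.

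If $b$ does not divide $|H:I|$, then the Sylow $b$-subgroup of $\overline I$ moves some $\nu \in \Irr (M_1)$, and $b$ divides $|I:I_I (\nu)|$. Otherwise, take any nonprincipal $\nu \in \Irr (M_1)$. If $a$ does not divide $|H:I|$, then $\overline I$ contains a nontrivial $a$-subgroup of $\Gamma_0 (M)$, and $a$ divides $|I:I_I (\nu)|$. Thus $ab$ divides $|H:I| \beta (1)$ for $\beta \in \Irr (I \mid \nu)$. Since $\lambda$ extends to $I_G (\lambda)$, this number lies in $\cd G$, a contradiction.
\end{proof}

The next two lemmas concern a semilinear nonedge $e$ whose characteristic lies outside $e$. They show how to separate its module from the rest of the group.

\begin{lemma} \label{central}
Assume Hypothesis 2. Let $e = \{ p, q \}$ be semilinear with module $V$ and characteristic $t \notin e$. Let $f$ be a nonedge such that $e \cup f$ induces a square and $(|X_e|, |X_f|) = 1$. Then $A_f$ centralizes $V$.
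\end{lemma}

\begin{proof}
Suppose not. If $f$ is exceptional or semilinear, then its module must be $V$. Four primes divide $|G:\C_G (V)|$, so $f$ is semilinear. But then $|X_e|$ and $|X_f|$ both divide $|V| - 1$ and exceed $|V|^{1/2}$, so they are not coprime.

Hence $f$ is of Sylow type, and Lemma \ref{sylow} shows that $f = \{ t, d \}$ and $G = B \rtimes H$ with $B \in {\rm Syl}_t (G)$. Put $T = R_p \le B$, and let $P$ and $D$ be Sylow $p$- and $d$-subgroups of $H$. Then $P$ is normal and abelian in $H$, $[B,P] = T$, and we may identify $X_e$ with $R_q (H)$. As $A_d$ acts nontrivially on $V$, we have $T = [T,A_d] \le A_d$, and so $T \le R_d$. The complemented factor $T/T'$ does not lie in $B'/T'$. By Lemma \ref{socle}, $t$ cannot be a vertex of $\Delta (G/T')$. Therefore $B' = T'$.

Suppose case (2) of Lemma \ref{sylow} holds for $f$. Then $X_f$ acts nontrivially on $T'$, and hence on $V$. The image of $A_d$ in $\Gamma (V)$ is thus nonabelian, so the image of $D$ is not in $\Gamma_0 (V)$, and $[X_e,D] \ne 1$. Since $D$ is abelian, $[X_e,D]$ is a $d'$-subgroup of $A_d (H)$. It lies in $X_e \cap X_f$, a contradiction.

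So $D \lhd H$, and $D$ centralizes $B'$ and fixes the nonlinear characters of $B$. As $T \le A_d$, we have $T' \le \Z (T)$. Since $B$ centralizes $T/T'$, it follows that $B' = T' \le \Z (B)$. Write $B' = W_1 \times W_2$ where $W_1 = [B',P]$ and $W_2 = \C_{B'} (P)$.

If $W_2 = 1$, then every nonlinear character of $B$ forces $p$, and so $t$ is not adjacent to $q$. This is false. If $W_1$ and $W_2$ are both nontrivial, then $X_e$ centralizes $W_2$ by Lemma \ref{force}. Commutation in $T/W_1$ now yields a nonzero $X_e$-invariant form on $V$, contrary to Lemma \ref{Nq}. Thus $P$ centralizes $B'$.

Let $\theta \in \Irr (B)$ be nonlinear, and let $Y = \Z (\theta)$. Since $B$ has class $2$, $\theta$ vanishes off $Y$. The group $D$ fixes $\theta \nu$ for every linear character $\nu$ of $B$, so it centralizes $Y/B'$. Now $B/B' = T/B' \times \C_{B/B'} (P)$, both factors are $H$-invariant, and $D$ has no nontrivial fixed point on the first. Hence $P$ centralizes $Y/B'$, and so it centralizes $Y$. Thus $P$ fixes every nonlinear character of $B$. As $BP$ is a normal Hall subgroup and $P$ is abelian, $t$ is not adjacent to $p$. This is the final contradiction.
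\end{proof}

\begin{lemma} \label{minimal}
Assume Hypothesis 2. Let $e = \{ p, q \}$ be semilinear with module $V$ and characteristic $t \notin e$. Let $\tau$ be a set of primes such that $A_\tau$ centralizes $V$. If $t \in \rho (G)$, assume that $t$ has a nonneighbor $d \in \tau$. Then $R_p$ is minimal normal in $G$ and $R_p \cap R_\tau = 1$.
\end{lemma}

\begin{proof}
Put $T = R_p$. If $T' = 1$, then $T$ is minimal normal and complemented, and $T \cap R_\tau \le \Z (A_\tau) \cap (A_\tau)' \le \Phi$. This gives the result, so we suppose $T' \ne 1$. Then $t \in \rho (G)$. We have $R_d \not\le T'$, for otherwise $R_d \le \Phi$, the group $A_d$ is nilpotent, and $R_d$ is both a $d$-group and a $t$-group. Thus $\{ t, d \}$ remains a nonedge in a quotient where $W = T'$ is minimal normal, and we work in that quotient.

Since $W \le R_t$, Lemma \ref{socle} gives $W \le R_d$. As $T$ has class $2$ and $A_d$ centralizes $T/W$, it centralizes $W$. Also $T \not\le A_d$, since otherwise the complemented factor $T/W$ would lie in the center and the derived subgroup of $A_d/W$. Now $W = \Phi (T)$ and $R_q \cap \C_G (V) = T$, so
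$$[R_q, A_d] \le R_q \cap A_d = T \cap A_d \le W.$$
By the three subgroups lemma, $R_q$ centralizes $R_d$, and hence $W$. Commutation in $T$ now yields a nonzero $X_e$-invariant form on $V$, contrary to Lemma \ref{Nq}.
\end{proof}

Together with Lemma \ref{split} and induction, the next result proves the Main Theorem for solvable groups.

\begin{theorem} \label{solvable}
Assume Hypothesis 2. Let $\sigma$ be a union of components and $\tau = \rho (G) \setminus \sigma$. Then $R_\sigma \cap R_\tau = 1$.
\end{theorem}

\begin{proof}
Suppose $M \le R_\sigma \cap R_\tau$ is a minimal normal $t$-subgroup of $G$. By symmetry, we may assume $t \notin \sigma$. The group $R_\sigma$ is the product of the subgroups $R_e$ for the nonedges $e \subseteq \sigma$, and each $X_e$ is a $\sigma$-group by Lemma \ref{types}. Hence the Sylow $t$-subgroup of $R_\sigma$ is the product of the subgroups $R_p$, where $e = \{ p, q \}$ runs over the semilinear nonedges in $\sigma$ of characteristic $t$.

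Consider such an $e$. For each nonedge $f \subseteq \tau$, the set $e \cup f$ induces a square and $X_f$ is a $\tau$-group. By Lemma \ref{central}, $A_\tau$ centralizes the module of $e$. By Lemma \ref{minimal}, $R_p$ is minimal normal and $R_p \cap R_\tau = 1$. It follows that $M$ is $G$-isomorphic to one of these subgroups $R_p$. Then $M = [M,A_p] \le A_p$, so $M = R_p$. This contradicts $M \le R_\tau$.
\end{proof}

\section{Nonsolvable groups} \label{nonsolv}

In this section, we study the following situation.

\medskip
{\bf Hypothesis 3.} The group $G$ is nonsolvable and $\Delta (G)$ has no complete vertex. Let $E$ be the solvable radical of $G$, let $K$ be the last term of the derived series, and put $\sigma = \pi (G:E)$ and $\tau = \rho (G) \setminus \sigma$.

\medskip
Let $H$ act faithfully on a vector space $W$ over ${\rm GF} (w)$, where $w$ is prime. We say that $H$ satisfies $\mathcal N_d$ if $d \in \pi (H)$ and the stabilizer of each nonzero vector contains a Sylow $d$-subgroup of $H$ as a normal subgroup. The fixed spaces of the Sylow $d$-subgroups then partition $W$, so the number of these subgroups is $1$ modulo $w$. Also, $\mathcal N_2$ implies $w = 2$, since in odd characteristic an involution inverts a nonzero vector, whose orbit then has even length.

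We collect the results that we need. Facts (A), (B), and the first assertion of (E) are due to Dolfi, Khedri, and Pacifici \cite{DKP}. We also use \cite{Atlas} and Dickson's list of the subgroups of $\PSL_2 (u)$ \cite[II.8.27]{Hu}.

\begin{enumerate}
\item[(A)] Let $M$ be a nonabelian minimal normal subgroup of a group $H$. Each prime in $\pi (H:\C_H (M))$ is forced by some character in $\Irr (M)$. If $M$ is not simple, then $\Delta (H/\C_H (M))$ is complete \cite[Proposition 2.6]{ACDPS}.

\item[(B)] If $\{ p, q \}$ is a nonedge of an almost simple group with socle $S$, and $q \notin \pi (S)$, then $S$ is of Lie type in characteristic $p$ \cite[Proposition 2.5]{ACDPS}.

\item[(C)] A nonabelian simple group whose graph is not complete is one of $M_{11}$, $M_{23}$, $J_1$, $\PSL_4 (2)$, ${\rm Sz} (u)$, $\PSL_2 (u)$, $\PSL_3 (u)$, and $\PSU_3 (u)$. These graphs are described in \cite{W1}. In particular, let $u \ne 5$ be a power of the prime $t$. In the graphs of $\PSL_2 (u)$ and $\SL_2 (u)$, the vertex $t$ is isolated, and two other primes are adjacent exactly when both divide $u - 1$ or both divide $u + 1$.

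\item[(D)] If $H$ is almost simple with socle $\PSL_2 (u)$, where $u \ge 11$, and $m = |H:H \cap {\rm PGL}_2 (u)|$, then $m (u - 1)$ and $m (u + 1)$ lie in $\cd H$ \cite[Theorem A]{W2}.

\item[(E)] Let $H$ be nonsolvable and satisfy $\mathcal N_d$ on $W$. Then $w$ divides $|H|$ and $H$ has no normal $d$-complement. The module $W$ is irreducible, and it is primitive if $d$ is odd. If $d \ne w$, then the solvable radical of $H$ is cyclic, and $H$ is not $J_1$ or $\PSL_2 (u)$ \cite[2.1, 2.2, and 3.2--3.4]{ACDPS}.

\item[(F)] Let $H$ be nonsolvable, irreducible, and primitive on $W$, and suppose $w$ divides $|H|$ but divides no orbit length. These groups are listed in \cite[Theorem 1]{GLPST}, with the transitive ones in \cite[Appendix 1]{Li}. In every case, either ${\bf F} (H)$ is a $2$-group, or $H$ has a quasisimple normal subgroup $\SL_k (s)$, ${\rm Sp}_k (s)'$, or $G_2 (s)'$ and ${\bf F} (H) \le {\rm GF} (s)^\times$. Hence every prime divisor of $|{\bf F} (H)|$ divides the order of a nonabelian composition factor of $H$.

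\item[(G)] A perfect group with disconnected graph is $\PSL_2 (u)$, or $\SL_2 (u)$, or an extension of the natural module by $\SL_2 (u)$, for some $u \ge 4$ \cite{LW1}.
\end{enumerate}

\begin{lemma} \label{simple}
Assume Hypothesis 3. Then $\sigma$ is a union of components, and $G/E$ is almost simple with socle $S$ isomorphic to $J_1$ or $\PSL_2 (u)$.
\end{lemma}

\begin{proof}
Call $p \in \sigma$ \emph{bad} if it has a nonneighbor $q \notin \sigma$. Suppose $p$ is bad. Then $R_q \le E$, so there is an abelian chief factor $U = R_q/N$, say of characteristic $w$. Apply Lemma \ref{top} in $G/N$ with the roles of $p$ and $q$ exchanged, and put $H = L/\C_L (U)$ and $W = \Irr (U)$. The group $A_p (L)$ maps onto a nontrivial normal subgroup of $G/E$. By Lemma \ref{Nq}, $H$ is nonsolvable and satisfies $\mathcal N_p$. By (E), $w$ divides $|H|$, so we are in the case where $L$ complements $U$ and $\OO_q (H) \ne 1$.

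We claim that $H$ does not satisfy $\mathcal N_w$. Suppose it does. Since $q \notin \sigma$, facts (E) and (F) imply that $w = 2$ and that $H$ permutes the summands of a decomposition $W = W_1 \oplus \dots \oplus W_k$ with $k > 1$. We adapt the argument of \cite[Lemma 2.1]{ACDPS}. For $v \ne 0$, let $P_v$ be the Sylow $2$-subgroup fixing $v$. Fix $0 \ne v \in W_1$, and for $j > 1$ put $H_j = \N_H (W_1) \cap \N_H (W_j)$. If $0 \ne v' \in W_j$, then $P_{v + v'}$ stabilizes $\{ W_1, W_j \}$. Hence $P_{v + v'} \cap H_j$ has index at most $2$ in $P_{v + v'}$ and is a Sylow subgroup of $H_j$. It fixes $v$ and $v'$, so it equals $P_v \cap H_j$. Thus the Sylow $2$-subgroups of $H_j$ centralize $W_j$, and by symmetry they centralize $W_1$. If $P_v$ acts nontrivially on $W_1$, then $P_v \cap H_j = \C_{P_v} (W_1)$ for every $j$. This subgroup centralizes $W$, so $|P_v| = 2$ and $H$ is solvable. If $P_v$ centralizes $W_1$, then its fixed space has dimension greater than $\frac 12 \dim W$, so it meets those of all other Sylow $2$-subgroups. Both cases are impossible, and the claim follows. In particular, $\mathcal N_2$ fails, and $p \notin \{ 2, w \}$.

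Let $y$ be a nonneighbor of $2$. As $2$ is not bad, $y \in \sigma$. By (A), $y$ is forced by a character of some minimal normal subgroup $S$ of $G/E$. Any other minimal normal subgroup would have a character of even degree, making $2$ adjacent to $y$. So $S$ is unique, and it is simple by (A).

Return to a bad prime $p$. By (E), the radical of $H$ is cyclic, and the quotient is $G/E$. Hence $H$ has a normal quasisimple subgroup $H_0$ covering $S$. If $H$ satisfies $\mathcal N_d$, then $\OO_d (H) = 1$. It follows that $d \in \pi (S)$, since otherwise $d$ arises only from field automorphisms and $H$ has a normal $d$-complement. In particular, $p \in \pi (S)$. The number $n_p$ of Sylow $p$-subgroups of $H$ divides the length of every nonzero orbit on $W$. By Lemma \ref{force}, $H$ satisfies $\mathcal N_2$ if $y$ divides $n_p$, and it satisfies $\mathcal N_y$ if $n_p$ is even. The former is impossible. In the latter case, $y \in \pi (S)$, and a vector stabilizer contains normal abelian Sylow subgroups for both $p$ and $y$. We have proved:

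\medskip
$(*)$ \emph{If $p$ is bad and $P \in {\rm Syl}_p (S)$, then $P \ne 1$ is normalized by a Sylow $y$-subgroup of $S$. Also, either $P$ is normalized by a Sylow $2$-subgroup of $S$, or $y$ divides $|\C_S (P)|$.}
\medskip

Suppose $S$ is not $J_1$ or $\PSL_2 (u)$. For odd $u$, the vertex $2$ is complete in the graphs of $\PSL_3 (u)$ and $\PSU_3 (u)$. So by (B) and (C), $S$ is $M_{11}$, $M_{23}$, or of Lie type in characteristic $2$. There is an odd prime $p$ that is complete in $\Delta (S)$, such that all odd primes dividing $|\C_S (P)|$ are adjacent to $2$. If $\Delta (S)$ is complete, any odd prime in $\pi (S)$ will do. Otherwise, take $p = 5$ for $M_{11}$ and $\PSL_3 (4)$, $p = 23$ for $M_{23}$, $p = 7$ for $\PSL_4 (2)$, a divisor of $u - 1$ for ${\rm Sz} (u)$, and a divisor $p \ne 3$ of $u^2 + u + 1$ or $u^2 - u + 1$ for the remaining groups $\PSL_3 (u)$ or $\PSU_3 (u)$, respectively. By (B), $p$ is bad. However, $P$ is not normalized by a Sylow $2$-subgroup. This is clear for the Mathieu groups. In characteristic $2$, a proper subgroup containing a Sylow $2$-subgroup lies in a proper parabolic subgroup, whose unipotent radical would then centralize $P$, which is impossible. This contradicts $(*)$.

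Thus $S$ is $J_1$ or $\PSL_2 (u)$. If $p$ is bad, then $H_0$ satisfies $\mathcal N_p$ with $p \notin \{ 2, w \}$. By (E), $H_0$ is not simple, so we may take $u$ to be a power of an odd prime $t$. If $u = 5$, then $H_0$ has $10$ Sylow $3$-subgroups and $6$ Sylow $5$-subgroups, which gives $w = p$. If $u > 5$, then $y = t$ by (B) and (C), and $p = t$ by $(*)$. There are $u + 1$ Sylow $t$-subgroups, and again $w = p$. Therefore no prime is bad.
\end{proof}

When $S = \PSL_2 (u)$, we write $t$ for the prime dividing $u$. If $S = J_1$ or $u \le 9$, then $\sigma = \pi (S)$. If $u \ge 11$, then by (B), every nonedge in $\sigma$ that does not contain $t$ lies in $\pi (S)$. Thus each prime in $\pi (S)$, except possibly $t$ when $u \ge 11$, has a nonneighbor in $\pi (S)$. We use this to determine $K$. Orbit counts similar to those below are used in the work on cut-vertices begun in \cite{DPSS}.

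\begin{lemma} \label{residual}
Assume Hypothesis 3. Then $K$ is $J_1$ or one of the groups in {\rm (G)}.
\end{lemma}

\begin{proof}
Suppose first that the subgraph of $\Delta (G)$ induced on $\pi (S)$ is disconnected. Let $N = \OO^{\pi (S)} (K)$. If $N \ne 1$ and $N/N_1$ is a chief factor of $K$, then $\rho (K/N_1) = \pi (S)$, and (G) shows that $K/N_1$ is a $\pi (S)$-group, a contradiction. So $N = 1$ and (G) applies to $K$. This settles the case $u \le 9$, where $|\pi (S)| = 3$. It also settles the case where the primes dividing $u^2 - 1$ are pairwise adjacent, since none of them is then adjacent to $t$. We may therefore assume that $S = J_1$, or that $u \ge 11$ and there is a nonedge $\{ a, b \}$ of odd primes with $a \mid u - 1$ and $b \mid u + 1$.

It suffices to show that $K$ is quasisimple. Otherwise, $N = [K \cap E, K]$ satisfies $N = [N,K] \ne 1$. Passing to a quotient of $K$, we may assume that $N$ is minimal normal. Then $W = \Irr (N)$ is a nontrivial irreducible module, say of characteristic $w$, for the quasisimple group $K/N$. For $1 \ne \lambda \in W$, let $S_\lambda < S$ be the image of $I_K (\lambda)$. We note the following consequence of Gallagher's theorem. If all characters of $K$ over $\lambda$ have odd degree and the Schur multiplier of $I_K (\lambda)/N$ is a $2$-group, then $\lambda$ extends to $I_K (\lambda)$, and $S_\lambda$ contains a Sylow $2$-subgroup of $S$ as a normal subgroup.

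Let $S = J_1$, so $K/N = S$. The only possible nonneighbor of $2$ is $11$, and those of $19$ are $3$ and $5$. Some $\lambda \ne 1$ is fixed by a Sylow $2$-subgroup if $w = 2$, and by a complement in the Frobenius subgroup $2^3{:}7$ if $w$ is odd. In either case, $11$ divides $|S:S_\lambda|$. The Sylow subgroups of $J_1$ of odd order are cyclic, so our note gives $2^3 \le S_\lambda \le 2^3{:}7{:}3$. Now $5 \cdot 19$ divides $|S:S_\lambda|$, and $3$ divides either this index or a degree of $S_\lambda$. So $19$ is complete, a contradiction.

Next let $u \ge 11$ be odd, so that $\{ 2, t \}$ is a nonedge. Suppose $t$ divides $|S:S_\lambda|$. All degrees over $\lambda$ are odd, and by \cite[Theorem A]{NT}, this implies that $K/N$ has abelian Sylow $2$-subgroups. Thus $K/N = S$ has Sylow $2$-subgroups of order $4$. The group $S_\lambda$ contains one, so it is dihedral, alternating of degree $4$ or $5$, or $\PSL_2 (u_0)$ with $u_0 \ne 9$. By our note, it is a Klein group or the alternating group of degree $4$, and $|S|/4 \in \cd K$. This is impossible, as $ab$ divides $|S|/4$. Hence every $\lambda \ne 1$ is fixed by a Sylow $t$-subgroup, which is unique since any two generate $S$. If $|W| = w^n$ and the fixed spaces have order $w^m$, then $u + 1 = (w^n - 1)/(w^m - 1)$. As $u$ is a prime power, $n = 2m$. Each $S_\lambda$ lies in a Borel subgroup, so it has index divisible by $b$ and contains all Sylow $a$-subgroups of that Borel subgroup. A Sylow $a$-subgroup lies in two Borel subgroups, so it centralizes two of the fixed spaces. These span $W$, a contradiction.

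Finally, let $u = 2^h \ge 16$, so $K/N = S$. If $w$ is odd, choose an eigenvector $\lambda$ of a Sylow $2$-subgroup that is not fixed by it. Then $S_\lambda$ has Sylow $2$-subgroups of order $u/2$, and Dickson's list gives $|S_\lambda| = u/2$. Thus $ab$ divides $|S:S_\lambda|$, which is impossible. So $w = 2$. Over a splitting field, $W$ is the sum of the distinct Galois conjugates of a tensor product of $j$ distinct twists of the natural module. Hence $|W| = u^{2^j/k}$, where the order $k$ of the Galois stabilizer of this product divides $j$.

Each vector is fixed by one of the $u^2$ subgroups that are Sylow for $a$ or $b$. The eigenvalues of a nontrivial element of odd order on the tensor product are indexed by the choices of $j$ signs. Changing one sign changes the eigenvalue, and changing all signs inverts it. So the fixed space of such an element on $W$ has order at most $|W|^{1/2}$, is trivial if $j = 1$, and has order at most $|W|^{1/4}$ if $j = 3$. The first bound gives $|W| - 1 \le u^2 (|W|^{1/2} - 1)$, so $|W| < u^4$ and $j = k \le 3$. The other two bounds exclude $j = 1$ and $j = 3$.

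Thus $u = u_0^2$ and $W$ is the natural module for $\Omega_4^- (u_0)$. A nonsingular vector $\lambda$ has $S_\lambda \cong \SL_2 (u_0)$, of index $u_0 (u + 1)$. Either $\lambda$ extends to $I_K (\lambda)$, or $u_0 = 4$ and a character of $I_K (\lambda)$ of degree $6$ lies over $\lambda$. In both cases, $2 (u_0 - 1)(u + 1)$ divides a degree of $K$. A prime divisor of $u_0 - 1$ now has no nonneighbor in $\pi (S)$, a contradiction.
\end{proof}

We can now describe the subgraph $\Delta_\sigma$ of $\Delta (G)$ induced on $\sigma$.

\begin{lemma} \label{graph}
Assume Hypothesis 3. Then $R_\sigma \le K$, and $\sigma$ is a single component. Furthermore, one of the following holds:
\begin{enumerate}
\item $|\sigma| = 3$ or $\Delta_\sigma = \Delta (J_1)$.
\item The vertex $t$ is isolated in $\Delta_\sigma$. The set $\Sigma$ of vertices in $\sigma \setminus \{ t \}$ having a nonneighbor other than $t$ is empty or induces a disjoint union of two complete graphs.
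\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $x \in \sigma \cap \rho (G/K)$, and let $y \in \sigma$ be a nonneighbor of $x$. The group $G/KE$ is abelian. If its Sylow $x$-subgroup is cyclic, then $x$ divides $\varphi (1) |G:I_G (\varphi)|$ for some $\varphi \in \Irr (KE/K)$. By (A), some $\theta \in \Irr (S)$ forces $y$. The character $\theta \times \varphi$ of $KE/(K \cap E)$ forces both $x$ and $y$, a contradiction. Otherwise, $x = 2$, $u$ is an odd square, and $y = t$. The Steinberg character extends to $G/E$ \cite{Sch}, and Gallagher's theorem gives a degree divisible by $2t$. We conclude that $R_\sigma \le K$.

If $S = J_1$, then $G = K \times E$ and $\Delta_\sigma = \Delta (J_1)$. If $u \le 9$, then $|\sigma| = 3$. Let $u \ge 11$. The vertices of $\sigma \setminus \{ t \}$ outside $\Sigma$ are nonneighbors of $t$. If $K$ is not quasisimple, then $u^2 - 1$ divides a degree of $K$, and $\Sigma$ is empty. Suppose $K$ is quasisimple. By (C) and (D), the primes in $\Sigma$ are odd divisors of $u^2 - 1$ that do not divide $|G:KE|$. As $t$ is not complete, (D) shows that it does not divide $|G:KE|$ either. Now $KE$ is a central product, and $E/\Z (K)$ has no vertex in $\sigma$. Since $|\Z (K)|$ divides $(2, u - 1)$, the group $E$ has no vertex in $\Sigma \cup \{ t \}$. Hence $\Delta (G)$ and $\Delta (K)$ agree on this set, and (2) follows from (C). In every case, the complement of $\Delta_\sigma$ is connected.
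\end{proof}

\begin{theorem} \label{nonsolvable}
Assume Hypothesis 3. Then $R_\sigma \cap R_\tau = 1$.
\end{theorem}

\begin{proof}
Put $A = A_\tau \le E$, and suppose $K \cap A' \ne 1$. Assume first that $K/V \cong \SL_2 (u)$ where $V$ is the natural module, of characteristic $t$. Then $V \le A'$. By the three subgroups lemma, $E$ centralizes $K/V$, so $E$ acts on $V$ by scalars from ${\rm GF} (u)$. Hence $V \le \Z (A) \cap A'$. Taking determinants, we see that the nonprincipal characters of $V$ force $t$. They form an orbit of length $u^2 - 1$, so $\pi (S)$ contains no nonedge, a contradiction.

Thus $K$ is quasisimple, and $Z = K \cap A = \Z (K)$ has order $2$ and lies in $A'$. Write $\overline G = G/K$. If $x \in \tau$, then $R_x \not\le Z$, since otherwise $A_x$ would be nilpotent, and hence an abelian $x$-group. So $\rho (\overline G) = \tau$, and $\overline G$ satisfies Hypothesis 2. As $2 \notin \tau$, the Sylow $2$-subgroup $B$ of $A$ is normal and $\overline B = B/Z$ is abelian. Since $Z \le \Z (A) \cap A'$, transfer shows that $B$ is nonabelian. Commutation in $B$ thus defines a nontrivial $\overline G$-invariant pairing $\overline B \times \overline B \to Z$.

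The group $A$ has no nontrivial $2$-quotient, so $\overline B$ is the product of the subgroups $T = [\overline B, \overline {A_e}]$ for the nonedges $e$ of $\overline G$. Suppose $T \ne 1$. Then $T \le \overline {R_e}$, and $X_e$ has odd order by Lemma \ref{types}. Hence $e$ is semilinear of characteristic $2$, and $T$ is isomorphic to its module. We have $\overline B = T \times \C_{\overline B} (X_e)$. Now $T = [T,X_e]$ is orthogonal to the second factor, and it is orthogonal to itself by Lemma \ref{Nq}. So the pairing is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use induction on $n$, and we may assume $n > 1$. If $G$ is solvable, let $\sigma$ be any component. Otherwise, let $\sigma$ be the component in Lemma \ref{graph}. By Theorems \ref{solvable} and \ref{nonsolvable} and Lemma \ref{split}, $G = G_1 \times H$ where $\rho (G_1) = \sigma$ and $\rho (H) = \rho (G) \setminus \sigma$. The graph $\Delta (H)$ is the subgraph induced on the other $n - 1$ components, and the inductive hypothesis applies to $H$.
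\end{proof}

\section{Block squares and complete vertices} \label{last}

A block square has no complete vertex, but its complement may be connected. We must show that this does not happen for a degree graph.

\begin{proof}[Proof of Corollary \ref{block}]
Each of $\rho_1 \cup \rho_4$ and $\rho_2 \cup \rho_3$ lies in a component. By the Main Theorem, it suffices to obtain a contradiction when there is only one component.

Suppose $G$ is nonsolvable, so that $\Delta (G)$ is described by Lemma \ref{graph}. In $\Delta (J_1)$, the only nonneighbor of $2$ is $11$, so we may assume $2 \in \rho_1$ and $\rho_4 = \{ 11 \}$. One of $\rho_2$ and $\rho_3$ then lies in $\{ 3, 5 \}$ and is not joined to $\rho_4$, a contradiction. In case (2) of that lemma, we may assume $t \in \rho_1$. Since $t$ is isolated, $\rho_1 \ne \{ t \}$, and so $\Sigma = \rho (G) \setminus \{ t \}$. Now $\rho_2$ and $\rho_3$ lie in different complete graphs of $\Sigma$, and $\rho_4$ lies in just one of them. Thus $\rho_4$ is not joined to both $\rho_2$ and $\rho_3$, again a contradiction.

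Suppose $G$ is solvable. The complement of $\Delta (G)$ is bipartite by \cite[Theorem A]{ACDKP}, so we may assume that $\rho_1 \cup \rho_2$ and $\rho_3 \cup \rho_4$ induce complete graphs. Choose $p_i \in \rho_i$ with $p_1$ adjacent to $p_3$ and $p_2$ adjacent to $p_4$. These primes induce a square. Call its nonedges $e$ and $f$, and observe that every vertex has a nonneighbor in $e \cup f$. If a prime $\ell$ divided both $|X_e|$ and $|X_f|$, then by Lemma \ref{dom}, its nonneighbor in $e \cup f$ would have nonneighbors in both $e$ and $f$. This is impossible, so $(|X_e|, |X_f|) = 1$.

By Lemma \ref{socle}, some minimal normal $t$-subgroup $M$ lies in $R_x$ for every vertex $x$. If $t$ is a vertex, we choose the notation so that it has a nonneighbor in $f$. In any case $t \notin e = \{ p, q \}$. As $M \le R_p$, the nonedge $e$ is semilinear of characteristic $t$. Lemmas \ref{central} and \ref{minimal} give $R_p \cap R_f = 1$, a contradiction.
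\end{proof}

We close with two examples showing what complete vertices can do. Let $P_1$ and $P_2$ be extraspecial of orders $5^3$ and $13^3$ and of prime exponent. Let a cyclic group $C$ of order $42$ act on them through cyclic subgroups of order $6$ in $\SL_2 (5)$ and order $14$ in $\SL_2 (13)$, and put $G = (P_1 \times P_2) \rtimes C$. Then
$$\cd G = \{ 1, 5, 6, 13, 14, 42, 65, 70, 78 \}.$$
Thus $\Delta (G)$ consists of a square on $\{ 3, 5, 7, 13 \}$ and the complete vertex $2$. A direct factor of even order contains $P_1 P_2$, which contains its own centralizer. So $G$ is directly indecomposable.

In that example, the subgroup of index $2$ is still a direct product. Even this can fail. Let $D$ be a central division algebra of degree $15$ over $\mathbb Q_2$, let $\mathfrak p$ be the maximal ideal of its ring of integers, and let $G = D^\times/\langle 2 \rangle (1 + \mathfrak p^k)$. This is a finite solvable group. By the degree formula of \cite{CMS}, every degree of $G$ has the form
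$$2^a \cdot j \cdot \frac{2^{15} - 1}{2^{15/i} - 1}, \qquad ij \mid 15,$$
and for large $k$ every pair $(i,j)$ occurs. Since $2^{15} - 1 = 7 \cdot 31 \cdot 151$, the primes $3, 5, 7, 31$ induce a square with nonedges $\{ 3, 7 \}$ and $\{ 5, 31 \}$. However, $G$ induces the full semilinear group on the chief factor $(1 + \mathfrak p)/(1 + \mathfrak p^2)$ of order $2^{15}$. Both $R_3$ and $R_5$ cover this factor and act nontrivially on it, so $[R_3, R_5] \ne 1$. Hence no normal subgroup of index prime to these four primes has a direct decomposition separating the two nonedges.

\begin{thebibliography}{99}

\bibitem{ACDKP} Z. Akhlaghi, C. Casolo, S. Dolfi, K. Khedri, and E. Pacifici, On the character degree graph of solvable groups, Proc. Amer. Math. Soc. 146 (2018), 1505--1513.

\bibitem{ACDPS} Z. Akhlaghi, C. Casolo, S. Dolfi, E. Pacifici, and L. Sanus, On the character degree graph of finite groups, Ann. Mat. Pura Appl. 198 (2019), 1595--1614. (Numbering as in arXiv:1809.10415.)

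\bibitem{CDPS} C. Casolo, S. Dolfi, E. Pacifici, and L. Sanus, Groups whose character degree graph has diameter three, Israel J. Math. 215 (2016), 523--558. (Numbering as in arXiv:1607.05038.)

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, Atlas of Finite Groups, Oxford University Press, 1985.

\bibitem{CMS} L. Corwin, A. Moy, and P. J. Sally, Jr., Degrees and formal degrees for division algebras and $\GL_n$ over a $p$-adic field, Pacific J. Math. 141 (1990), 21--45.

\bibitem{DKP} S. Dolfi, K. Khedri, and E. Pacifici, Groups whose degree graph has three independent vertices, J. Algebra 512 (2018), 66--80.

\bibitem{DPSS} S. Dolfi, E. Pacifici, L. Sanus, and V. Sotomayor, Non-solvable groups whose character degree graph has a cut-vertex. I, arXiv:2207.10119.

\bibitem{GLPST} M. Giudici, M. W. Liebeck, C. E. Praeger, J. Saxl, and P. H. Tiep, Arithmetic results on orbits of linear groups, Trans. Amer. Math. Soc. 368 (2016), 2415--2467.

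\bibitem{Hu} B. Huppert, Endliche Gruppen I, Springer, Berlin, 1967.

\bibitem{Is} I. M. Isaacs, Character Theory of Finite Groups, Academic Press, New York, 1976.

\bibitem{diam} M. L. Lewis, A solvable group whose character degree graph has diameter 3, Proc. Amer. Math. Soc. 130 (2002), 625--630.

\bibitem{LM1} M. L. Lewis and Q. Meng, Square character degree graphs yield direct products, J. Algebra 349 (2012), 185--200.

\bibitem{LM2} M. L. Lewis and Q. Meng, Solvable groups whose character degree graphs generalize squares, J. Group Theory 23 (2020), 217--234.

\bibitem{LW1} M. L. Lewis and D. L. White, Connectedness of degree graphs of nonsolvable groups, J. Algebra 266 (2003), 51--76.

\bibitem{LW2} M. L. Lewis and D. L. White, Four-vertex degree graphs of nonsolvable groups, J. Algebra 378 (2013), 1--11.

\bibitem{Li} M. W. Liebeck, The affine permutation groups of rank three, Proc. London Math. Soc. 54 (1987), 477--516.

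\bibitem{MZ1} C. P. Morresi Zuccari, Character degree graphs with no complete vertices, J. Algebra 353 (2012), 22--30.

\bibitem{MZ2} C. P. Morresi Zuccari, Regular character degree graphs, J. Algebra 411 (2014), 215--224.

\bibitem{NT} G. Navarro and P. H. Tiep, Characters of relative $p'$-degree over normal subgroups, Ann. of Math. 178 (2013), 1135--1171.

\bibitem{Sch} P. Schmid, Extending the Steinberg representation, J. Algebra 150 (1992), 254--256.

\bibitem{W1} D. L. White, Degree graphs of simple groups, Rocky Mountain J. Math. 39 (2009), 1713--1739.

\bibitem{W2} D. L. White, Character degrees of extensions of $\PSL_2 (q)$ and $\SL_2 (q)$, J. Group Theory 16 (2013), 1--33.

\end{thebibliography}

\end{document}
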